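# Chaos in zero-sum learning: rock–paper–scissors and generic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous-time regularized learning is Poincaré recurrent in static and periodic zero-sum games with a fixed fully mixed equilibrium. We prove that this recurrent motion contains chaos. In every zero-sum rock–paper–scissors game, static or periodic, follow-the-regularized-leader has positive topological entropy on all high energy levels. This proves the existence of the chaos observed numerically by Sato, Akiyama and Farmer in 2002. It also covers ordinary rock–paper–scissors, which was believed not to be chaotic. We then prove that for every $n\ge4$, replicator dynamics has positive topological entropy in an open and dense set of the $n\times n$ zero-sum games with a unique, fully mixed equilibrium.

## 1. Introduction

### Setting

The row player receives $x^\top A(t)y$ from the column player. Follow-the-regularized-leader (FTRL) is the system

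$$\dot P=A(t)y,\qquad \dot Q=-A(t)^\top x,\qquad x=\nabla h_1^*(P),\qquad y=\nabla h_2^*(Q).\tag{1}$$

The scores $P,Q$ are taken modulo constant vectors. A *regularizer* $h_i$ is a continuous strictly convex function on the simplex whose conjugate $h_i^*$ has a locally Lipschitz gradient. The negative entropy gives the replicator dynamics, that is, continuous-time multiplicative weights.

As in Fiez, Sim, Skoulakis, Piliouras and Ratliff [1], $A(t)$ is bounded, piecewise continuous and periodic, and all the games $A(t)$ share a fully mixed equilibrium $(x^*,y^*)$. Static games are a special case. The energy

$$H=h_1^*(P)-\langle x^*,P\rangle+h_1(x^*)+h_2^*(Q)-\langle y^*,Q\rangle+h_2(y^*)$$

is conserved and has compact level sets. For replicator dynamics, $H=\mathrm{KL}(x^*\|x)+\mathrm{KL}(y^*\|y)$.

We call a level $\{H=E\}$ **chaotic** if the period map has positive topological entropy on it. For a static game we use the time-one map. Thus, on a chaotic level, the number of trajectories distinguishable at some fixed precision grows exponentially with time.

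### Previous results

The strongest general description of the day-to-day behavior of (1) is Poincaré recurrence. It was proved for static games in [2, 3] and for periodic games in [1]. Recurrence does not distinguish regular motion from chaos.

Sato, Akiyama and Farmer [4] simulated replicator dynamics in

$$R_\epsilon=\begin{pmatrix}\epsilon&-1&1\\ 1&\epsilon&-1\\ -1&1&\epsilon\end{pmatrix},\qquad |\epsilon|<1.$$

They observed chaos at nonzero values of $\epsilon$ and regular motion at $\epsilon=0$. The absence of chaos at $\epsilon=0$ has since been described as an established fact [5].

Rigorous results concern other dynamics or specially constructed games.

- Van Strien and Sparrow [6] proved chaos for fictitious play in certain $3\times3$ games.
- Alishah, Duarte and Peixe [7] developed a piecewise linear high-energy limit for Hamiltonian replicators and applied it to a particular polymatrix example.
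- Andrade, Frongillo and Piliouras [8] constructed general-sum games with arbitrarily complex dynamics.
- Cheung and Piliouras [9] proved volume expansion for discrete-time learning. This effect is absent from (1), which preserves volume.

To my knowledge, positive entropy had not been proved for replicator dynamics in any $R_\epsilon$, and no genericity theorem was known.

### New results

A $3\times3$ matrix has the *rock–paper–scissors order* if, with indices modulo 3,

$$A_{i+1,i}>A_{ii}>A_{i-1,i},\qquad A_{i,i-1}>A_{ii}>A_{i,i+1}.\tag{2}$$

This says that, in each row and column, a win is better than a tie and a tie is better than a loss. The stakes are otherwise arbitrary.

**Theorem A.** Suppose that the period average of $A(t)$ satisfies (2). For every pair of regularizers there is $E_0$ such that every level $\{H=E\}$ with $E\ge E_0$ is chaotic.

**Corollary.** Consider replicator dynamics in a static game satisfying (2), for example any $R_\epsilon$, including $R_0$. Every sufficiently high level contains a hyperbolic periodic orbit with a transverse homoclinic orbit. There is no real-analytic first integral on the interior that is independent of $H$.

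Let $\mathcal G_n$ be the open set of $n\times n$ matrices whose equilibrium is unique and fully mixed.

**Theorem B.** Let $n\ge4$ and $E_1>0$. For an open and dense set of $A\in\mathcal G_n$, replicator dynamics has a chaotic level with $0<E<E_1$. Consequently, for a residual set of games, chaotic levels accumulate at the Nash equilibrium.

Only the payoff matrix is perturbed in Theorem B. Genericity theorems that perturb the Hamiltonian in a function space therefore do not apply. The key step is to show that certain normal-form coefficients of arbitrarily high degree are nonzero, which we do by a congruence modulo the square of a prime.

For $n=2$ the levels are circles and are not chaotic. For $n=3$ we obtain an explicit open set of games, and density remains open. We do not claim that the chaotic orbits have positive Lebesgue measure.

Section 2 proves Theorem A and the Corollary. Sections 3–5 prove Theorem B and are independent of Section 2.

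## 2. Rock–paper–scissors

At high energy, play can circulate through six matching-pennies subgames, oscillating many times in each. We show that the successive oscillation amplitudes can encode any binary word. For fictitious play, this mechanism is due to van Strien and Sparrow [6]. We carry it over to FTRL by a path-stretching argument in the spirit of [10].

### 2.1 The high-energy limit

Write $A$ for the period average. Put $z=(p,q)=(P,Q)/E$ and divide time by $E$. Since regularizers are bounded,

$$H_\infty(z):=\max_i p_i-\langle x^*,p\rangle+\max_jq_j-\langle y^*,q\rangle=1+O(1/E)\tag{3}$$

on the level $\{H=E\}$.

A *best-response path* is a Lipschitz path with two properties:

- $\dot p=Ae_j$ wherever $q$ has a unique largest coordinate $j$;
- $\dot q=-A^\top e_i$ wherever $p$ has a unique largest coordinate $i$.

It is *regular* if at every time at least one of $p,q$ has a unique largest coordinate.

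A regular path is the only best-response path with its initial point. Indeed, suppose $q$ has a unique largest coordinate. Then $p$ moves linearly for a short time, with distinct slopes by (2). So $p$ immediately has a unique largest coordinate, and this determines the motion of $q$. The other case is symmetric.

**Lemma 1.** Let $\mathcal C$ be compact and let $\tau:\mathcal C\to(0,\infty)$ be continuous. Suppose each $z\in\mathcal C$ starts a regular best-response path on $[0,\tau(z)]$. As $E\to\infty$, the rescaled solution of (1) from $z$ converges to this path. The convergence is uniform on $[0,\tau(z)]$, in $z$, and in the starting time.

*Proof.* Take $E_m\to\infty$, $z_m\to z$ and arbitrary starting times. The rescaled solutions are uniformly Lipschitz, so a subsequence converges.

Optimality of $y$ gives $\max_jQ_j-\langle y,Q\rangle\le\max h_2-\min h_2$. Hence $y\to e_j$ locally uniformly wherever the limiting $q$ has a unique largest coordinate $j$. Averaging over periods gives $\dot p=Ae_j$ there. The same holds for the other player, so the limit is a best-response path from $z$.

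Any limit of the best-response paths from $z_m$ is also a best-response path from $z$. By uniqueness the two limits agree. ∎

### 2.2 One leg of the circuit

The relabeling

$$p_i'=q_{i+1},\qquad q_i'=p_{i+1},\qquad A'_{ij}=-A_{j+1,i+1}$$

has order six and preserves the form of (1), (2) and (3). We make the following construction in each of the six labelings. Primes refer to the next labeling.

Put $\xi=p_1-p_2$ and $\eta=q_3-q_2$. For $j=1,2$ define

$$K_j(\xi,\eta)=\max_{i\in\{1,2\}}(A_{i3}-A_{ij})\xi+\max_{l\in\{j,3\}}(A_{1l}-A_{2l})\eta.$$

By (2), the two slopes in each maximum have opposite signs. So the positive level sets of $K_j$ are quadrilaterals around the origin. Substitution gives

$$K_1'(-\eta,\xi)=K_2(\xi,\eta).\tag{4}$$

Write $a=K_1$ and $b=K_2$. In the half-plane $\eta>0$,

$$b-a=\begin{cases}(A_{11}-A_{12})\xi,&\xi\ge0,\\ (A_{21}-A_{22})\xi,&\xi\le0.\end{cases}$$

This is strictly increasing in $\xi$, and $b$ is strictly increasing in $\eta$. Hence $(a,b)$ maps the half-plane homeomorphically onto an open cone containing the positive diagonal. Fix $\delta>0$ such that this cone contains $[1,1+5\delta]^2$ in all six labelings.

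For small $r>0$ set

$$J^+=r[1,1+5\delta],\qquad J=r[1+\delta,1+4\delta],$$
$$J_0=r[1+\delta,1+2\delta],\qquad J_1=r[1+3\delta,1+4\delta].$$

Define the compact set

$$\mathcal B=\{\eta>0,\ a\in J^+,\ b\in J,\ |q_2-q_1|\le r^2,\ p_3\le p_2,\ |H_\infty-1|\le r\}.$$

On $\mathcal B$ we have $\xi,\eta=O(r)$, $\eta\ge cr$, and $x_3^*(p_2-p_3)=1+O(r)$. The constants here are independent of $r$.

Starting from $z\in\mathcal B$, let the players best respond among rows $\{1,2\}$ and columns $\{2,3\}$ only. Then

$$\dot\xi=\partial_\eta K_2,\qquad \dot\eta=-\partial_\xi K_2.$$

So $(\xi,\eta)$ travels around the quadrilateral $K_2=b(z)$. By homogeneity, its period is $\gamma b(z)$ for a constant $\gamma>0$.

By (2), both $q_2-q_1$ and $p_3-p_2$ increase at rates bounded away from zero. Let $\tau(z)$ be the time at which $p_3=p_2$, and let $\Pi(z)$ be the point reached. Both are continuous in $z$.

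Row 3 is not a best response before time $\tau$. Column 1 is never a best response: we have $q_3>q_1$ for a time of order $r$, and $q_2>q_1$ after time $O(r^2)$. The path is therefore a best-response path of the full game. It is regular on $[0,\tau]$ whenever $\xi>0$ at its endpoint.

At the endpoint, $(\xi',\eta')=(-\eta,\xi)$. Using (4), we obtain

$$q_1'=q_2',\qquad a'=b(z)\in J,\qquad p_2'-p_3'\ge c.\tag{5}$$

To estimate $\tau$, choose $\lambda$ such that

$$A_{3j}-A_{2j}+\lambda(A_{1j}-A_{2j})$$

is the same for $j=2$ and $j=3$. The two coefficients of $\lambda$ have opposite signs. So this choice is possible, and the common value is a convex combination of the positive numbers $A_{3j}-A_{2j}$. Thus $p_3-p_2+\lambda\xi$ increases at a constant rate, and $\tau=\tau_0+O(r)$ for a constant $\tau_0>0$.

Consequently, the angle of $(\xi,\eta)$ at $\Pi(z)$, measured in turns, has a continuous lift on $\mathcal B$ equal to

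$$\frac{\tau_0}{\gamma b(z)}+O(1).\tag{6}$$

Say that a function *crosses* an interval along a path if it stays in the interval and runs from one endpoint to the other. Let

$$\mathcal C=\{z\in\mathcal B:\ \eta'>0\text{ and }b'\in J^+\text{ at }\Pi(z)\}.$$

This set is compact, because its defining conditions force $\eta'\ge cr$. Lemma 1 applies to it.

**Lemma 2.** For $r$ small and $i\in\{0,1\}$, every path in $\mathcal B$ along which $b$ crosses $J_i$ has a subpath in $\mathcal C$ along which $b'\circ\Pi$ crosses $J^+$.

*Proof.* By (6), the endpoint makes at least $c/r-O(1)>2$ turns along the path. So on some subpath $\eta'>0$ and $b'/a'$ crosses $[(1+5\delta)^{-1},1+5\delta]$. Since $a'\in J$, the value of $b'$ lies below $J^+$ at one end of this subpath and above $J^+$ at the other. Restrict to a further subpath. ∎

### 2.3 Proof of Theorem A

Fix a small $r$, and then take $E$ large. A *crossing path* is a continuous path of pairs (state, starting time) such that the states have energy $E$, lie in $\mathcal B$, and have $b$ crossing $J$.

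There is a crossing path with starting time zero. Take $q_1=q_2$ and $\xi=0$, and vary $\eta$ so that $a=b$ crosses $J$. Then solve $H=E$ for $p_3\le p_2-\frac12$. A solution exists because $H/E-H_\infty=O(1/E)$. It is unique and continuous because $\partial H/\partial P_3=x_3-x_3^*<0$ in this region.

Given a crossing path and $i\in\{0,1\}$, restrict to a subpath along which $b$ crosses $J_i$, and apply Lemma 2. Flow each remaining point $z$ under (1) for rescaled time $\tau(z)$. By Lemma 1, the endpoint is within $o(1)$ of $\Pi(z)$.

By (3) and (5), these endpoints satisfy all the conditions defining $\mathcal B'$, except possibly $b'\in J$. Moreover, $b'$ passes from one side of $J$ to the other. So a subpath of the image is a crossing path in the next labeling.

By induction, every word $(i_1,\dots,i_m)\in\{0,1\}^m$ is realized by an orbit starting at time zero. Throughout its $k$th leg, the corresponding function $K_2$ is within $o(1)$ of $J_{i_k}$. The $m$ legs take original time at most $CEm$.

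It remains to show that these orbits are separated. The six relabelings of the segment

$$\{p_1=p_2\ge p_3,\quad q_2=q_3\ge q_1,\quad H_\infty=1\}$$

form a simple closed hexagon. Each leg stays within $O(r)$ of one side and traverses it.

Suppose two of our orbits stay within $c_0r$ of each other, where $c_0$ is a small constant. Retract them onto the hexagon and lift to its universal cover. By continuity, the lifts stay within $O(r)$ of each other. So when one orbit is halfway along its $k$th leg, the other is also in its $k$th leg. Since $J_0$ and $J_1$ are $\delta r$ apart, their $k$th letters agree.

We thus have $2^m$ orbits separated at a fixed precision within time $CEm$. The evolution over one period is uniformly continuous on the compact level. So the orbits are also separated, at a smaller fixed precision, at multiples of the period. The period map has positive entropy. ∎

### 2.4 Proof of the Corollary

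Every equilibrium of a game satisfying (2) is fully mixed. Indeed, $x_3^*=0$ forces $y_1^*=0$, because column 2 is strictly better than column 1 against rows 1 and 2. Applying this in all six labelings shows that one vanishing probability would make all of them vanish. So Theorem A applies.

Each positive level is an analytic three-sphere without stationary points. A smooth flow without stationary points on a closed three-manifold, if it has positive topological entropy, has a hyperbolic periodic orbit with a transverse homoclinic orbit [11].

A first integral is constant on the unstable manifold of this orbit. By the inclination lemma, this manifold accumulates on itself in infinitely many sheets. An analytic first integral $\Phi$ is therefore constant on the whole level. Hence $d\Phi\wedge dH=0$ on $\{H>E_0\}$, and by analyticity everywhere. ∎

## 3. Normal forms of zero-sum games

From now on the game is static and the dynamics is the replicator dynamics. Put $d=n-1$ and $k=d-1\ge2$.

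### 3.1 Coordinates

A *frame* consists of fully mixed $x^*,y^*$ and orthonormal bases $f_1,\dots,f_d$ and $g_1,\dots,g_d$ of the mean-zero functions in $L^2(x^*)$ and $L^2(y^*)$. Frames form a real-analytic manifold $\mathcal F$. Its components correspond to the orientations of the two bases.

By the singular value decomposition, $\mathcal G_n$ consists exactly of the matrices

$$A_{il}=\text{const}+\sum_{j=1}^d\omega_jf_j(i)g_j(l),\qquad\omega_j>0.$$

Where the $\omega_j$ are distinct, the frame and $\omega$ can locally be chosen to depend smoothly on $A$.

Write $x_i\propto x_i^*e^{u\cdot f(i)}$ and $y_l\propto y_l^*e^{w\cdot g(l)}$. The dynamics takes the Hamiltonian form (compare [12])

$$\dot u_j=\omega_j\partial_{w_j}H,\qquad\dot w_j=-\omega_j\partial_{u_j}H,$$
$$H=\log\sum_ix_i^*e^{u\cdot f(i)}+\log\sum_ly_l^*e^{w\cdot g(l)}.$$

Put $z_j=(u_j-\mathrm iw_j)/\sqrt{2\omega_j}=\sqrt{I_j}\,e^{\mathrm i\varphi_j}$. Then $(\varphi,I)$ are canonical coordinates, and $H=\omega\cdot I+O(|z|^3)$.

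We use the Birkhoff normal form [13]. Given $\omega^0$ and $M$, a local symplectic change of variables removes all monomials $z^m\bar z^{m'}$ of degree less than $M$ with $(m-m')\cdot\omega^0\ne0$. The change is tangent to the identity and is smooth in $\omega$ near $\omega^0$. We use the standard construction, whose generators contain no resonant terms. The remaining coefficients are then polynomials in the Taylor coefficients of $H$, and hence are analytic on $\mathcal F$.

If $\omega$ has no resonance of order at most four, the normal form begins with $\omega\cdot I+\frac12\langle BI,I\rangle$. Define the $k\times k$ matrix

$$\beta_{ij}=\langle Bb_i,b_j\rangle,\qquad b_j=e_j/\omega_j-e_d/\omega_d.$$

Call a symmetric matrix *admissible* if all its principal minors, and the $(1,2)$ entry of its inverse, are nonzero.

Call $\omega$ a *prime resonance* if $\omega_j/\omega_d=q_j/p_j$ for $j\le k$, where the $p_j\ge5$ are distinct primes and

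$$p_j\nmid q_j,\qquad p_j+q_j<p_l^2\quad\text{for all }j,l\le k.$$

Prime resonances are dense: choose the primes in $[N,2N]$ with $N$ large. At a prime resonance, the lattice $\{m\in\mathbb Z^d:m\cdot\omega=0\}$ has the basis

$$\kappa_j=p_je_j-q_je_d,\qquad j\le k.$$

Let $c_j$ be the coefficient of $z_j^{p_j}\bar z_d^{\,q_j}$ in the normal form.

### 3.2 A limit with one rare action

Let $\psi(s)=e^s-1-s-s^2/2$. For a unit vector $a\in\mathbb R^d$, put

$$H_a=\tfrac12(|u|^2+|w|^2)+\psi(a\cdot u).$$

**Lemma 3.** Fix $\omega$. If $c_j$, or a minor of $\beta$, vanishes on a component of $\mathcal F$, then it vanishes for every $H_a$.

*Proof.* Fix $y^*$ and $g$. Take $x_n^*=\delta^2$, with the other $x_i^*$ equal. Orthonormality gives $|f(i)|^2=1/x_i^*-1$. After a rotation of the basis, which preserves the component, we have $f(n)=a\sqrt{1-\delta^2}/\delta$. The other $f(i)$ remain bounded. Thus

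$$\sum_ix_i^*e^{\delta u\cdot f(i)}=1+\delta^2\big(\tfrac12|u|^2+\psi(a\cdot u)\big)+O(\delta^3),$$

locally uniformly for complex $u$. Hence $\delta^{-2}H(\delta u,\delta w)\to H_a$ with all Taylor coefficients. This rescaling multiplies normal-form coefficients of degree $m$ by $\delta^{m-2}$, so it preserves the assumed vanishing. ∎

With $s=a\cdot u$, the equations of $H_a$ are

$$\ddot u_j+\omega_j^2u_j=-\omega_j^2a_j\psi'(s).\tag{7}$$

A component of $\psi'(s)$ with frequency $\nu$ therefore produces a component of $s$ that is $-\chi(\nu)$ times as large, where

$$\chi(\nu)=\sum_j\frac{a_j^2\omega_j^2}{\omega_j^2-\nu^2}.$$

**Lemma 4.** The matrix $\beta$ is admissible on an open dense subset of $\mathcal F\times(0,\infty)^d$.

*Proof.* Each minor of $\beta$ is rational in $\omega$, with coefficients analytic on $\mathcal F$. By Lemma 3, it suffices to find one pair $(H_a,\omega)$ with $\beta$ admissible.

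Let $s_0=\sum_ja_j\sqrt{2\omega_jI_j}\cos\varphi_j$. Second-order averaging gives the quartic normal form

$$\frac1{24}\langle s_0^4\rangle-\frac12\sum_{m\in\mathbb Z^d}\chi(m\cdot\omega)\,\big|(s_0^2/2)_m\big|^2.$$

Here the brackets denote the average over $\varphi$, and the subscript denotes a Fourier coefficient. With $\rho_j=a_j^2\omega_jI_j$, this equals $\frac12\sum_{i,j} C_{ij}\rho_i\rho_j$, where

$$C_{jj}=-\frac{1+\chi(2\omega_j)}8,\qquad C_{ij}=-\frac{\chi(\omega_i+\omega_j)+\chi(\omega_i-\omega_j)}4\quad(i\ne j).$$

If $a_d=0$, then $\beta_{ij}=a_i^2a_j^2C_{ij}$.

Take $a=e_1$, $\omega_1=1$, and $\omega_j=j\Lambda$ for $j\ge2$. Then

$$C=-\operatorname{diag}(\tfrac1{12},\tfrac18,\dots,\tfrac18)+O(\Lambda^{-2}),\qquad C_{12}=\frac1{8\Lambda^2}+O(\Lambda^{-4}).$$

The inverse of the leading $k\times k$ block has $(1,2)$ entry $-96C_{12}+O(\Lambda^{-4})$. So this block is admissible for large $\Lambda$. Now perturb $\omega$ to remove resonances. Then perturb $a$, keeping $a_d=0$, so that $a_1,\dots,a_k\ne0$. ∎

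**Lemma 5.** For every prime resonance and every $j\le k$, the coefficient $c_j$ is nonzero on an open dense subset of $\mathcal F$.

*Proof.* Otherwise, by analyticity and Lemma 3, $c_j=0$ for every $H_a$. Rescale time so that $\omega_d=1$, and write $p=p_j$, $q=q_j$.

*Step 1: a formal solution.* Treat $z$ and $\bar z$ as independent complex variables. Consider the plane on which only $z_j$ and $\bar z_d$ are nonzero. A monomial contributes to the Hamiltonian vector field on this plane only if it has at most one factor other than $z_j$ and $\bar z_d$. By the description of the resonance lattice, the only resonant monomial of this kind with degree between $3$ and $p+q$ is $z_j^p\bar z_d^{\,q}$.

Since $c_j=0$, the linear flow on this plane solves the normalized equations up to errors of degree at least $p+q$. Return to the original coordinates, and work in the ring

$$\mathcal R=\mathbb C[X,Y]/(X^p,Y^{q+1}),$$

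where $X,Y$ are multiples of $z_j,\bar z_d$. All monomials of degree at least $p+q$ vanish in $\mathcal R$. Differentiation in time becomes $\mathrm iD$, where

$$D=\tfrac qpX\partial_X-Y\partial_Y.$$

By (7), we obtain $u_1,\dots,u_d\in\mathcal R$ such that

$$(\omega_i^2-D^2)u_i=-\omega_i^2a_i\psi'(s),\qquad s=a\cdot u.\tag{8}$$

When $a_ja_d\ne0$, scale $X$ and $Y$ so that $s=X+Y+{}$higher terms.

The top monomial $\Omega=X^{p-1}Y^q$ has $D$-eigenvalue $-\omega_j$. No other monomial of degree at least two in $\mathcal R$ has an eigenvalue $\pm\omega_i$. For each such other monomial, with eigenvalue $\nu$, the coefficient in $s$ is $-\chi(\nu)$ times the coefficient in $\psi'(s)$. Since $\psi'(s)=O(s^2)$, this determines these coefficients recursively as polynomials in $a$.

Equation (8) with $i=j$ also gives $[\Omega]\psi'(s)=0$, where $[\Omega]$ denotes the coefficient of $\Omega$. By continuity, this identity persists at $a=e_l$, where $l\le k$ and $l\ne j$. Such an index exists because $k\ge2$.

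Consequently, the unique solution $s=X+Y+\cdots$ in $\mathcal R$ of

$$(1-\omega_l^{-2}D^2)(s-X-Y)=-\psi'(s)\tag{9}$$

satisfies $[\Omega]s=0$.

*Step 2: a congruence.* Put $\sigma=Ds$. Equation (9) says that $e^s=1+Z$, where

$$Z=X+Y+\omega_l^{-2}D(\sigma-DX-DY).$$

Applying $D$ gives

$$(1+Z)\sigma=DZ.\tag{10}$$

Let $\ell=p_l$, and let $\mathbb Z_{(\ell)}$ be the ring of rationals whose denominators are prime to $\ell$. The eigenvalues of $D$ lie in $\mathbb Z_{(\ell)}$, and $\omega_l^{-2}\in\ell^2\mathbb Z_{(\ell)}$.

Consider a monomial of degree at least two, with eigenvalue $\nu$. Equation (10) expresses $(1-\omega_l^{-2}\nu^2)$ times its coefficient in $\sigma$ as a polynomial over $\mathbb Z_{(\ell)}$ in coefficients of lower degree. The factor $1-\omega_l^{-2}\nu^2$ is a unit. By induction, all coefficients of $\sigma$ lie in $\mathbb Z_{(\ell)}$.

It follows that $Z\equiv X+Y\pmod{\ell^2}$, and hence

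$$\sigma\equiv\frac{D(X+Y)}{1+X+Y}=D\log(1+X+Y)\pmod{\ell^2}.$$

Taking the coefficient of $\Omega$ gives

$$0=[\Omega]\sigma\equiv\pm\frac1p\binom{p+q-2}{p-1}\pmod{\ell^2}.$$

By Legendre's formula, a prime power dividing $\binom Nm$ is at most $N$. Since $p+q<\ell^2$, this is a contradiction. ∎

## 4. Robust chaos in coupled pendula

Call a periodic orbit of an autonomous Hamiltonian *good* if:

- it is hyperbolic within its energy level;
- it has a homoclinic orbit that is transverse within that level;
- the period $T(e)$ of its continuation to energy $e$ has nonzero derivative.

**Lemma 6.** If $K$ is an admissible $k\times k$ matrix, there are nonzero reals $\alpha_j$ such that

$$h(\theta,J)=\tfrac12\langle KJ,J\rangle+\sum_j\alpha_j\cos\theta_j\tag{11}$$

has a good orbit on $\mathbb T^k\times\mathbb R^k$. The same holds on every finite cover.

*Proof.* First let $k=2$, and write $S$ for the matrix. We use only that $S_{11}$, $S_{12}$ and $\det S$ are nonzero. For $\alpha_1=1/S_{11}$ and $\alpha_2=0$, the action $J_2$ is constant and

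$$\ddot\theta_1=\sin\theta_1,\qquad\dot\theta_2=\zeta\dot\theta_1+\nu,\qquad\text{where }\ \zeta=\frac{S_{12}}{S_{11}},\quad\nu=\frac{\det S}{S_{11}}J_2.$$

For $\nu\ne0$, the orbit $\theta_1=\dot\theta_1=0$ is hyperbolic within its level. Its period $2\pi/|\nu|$ has nonzero derivative with respect to energy. It has the homoclinic family

$$\theta_1=4\arctan e^t,\qquad\theta_2=\phi+\nu t+\zeta\theta_1(t).$$

For small $\alpha_2$, the pendulum energy $\frac12\dot\theta_1^2+\cos\theta_1$ changes at rate $\alpha_2S_{12}\dot\theta_1\sin\theta_2$. The first-order splitting of the stable and unstable manifolds is therefore $\alpha_2$ times

$$S_{12}\operatorname{Im}\Big(e^{\mathrm i\phi}\int_{\mathbb R}\dot\theta_1e^{\mathrm i\zeta\theta_1}e^{\mathrm i\nu t}\,dt\Big).$$

The integral is the Fourier transform of a nonzero integrable function, so it is nonzero for some $\nu\ne0$. The splitting then has simple zeros in $\phi$. By the Poincaré–Melnikov theorem [13], these give transverse homoclinic orbits for small $\alpha_2\ne0$.

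Now let $k>2$. Split the indices into $F=\{1,2\}$ and $R=\{3,\dots,k\}$. Choose $\alpha_3,\dots,\alpha_k$ so that $K_{RR}\operatorname{diag}(\alpha_R)$ has distinct positive eigenvalues. This can be done inductively: take each new $\alpha_j$ small, with the sign that makes the next leading determinant positive.

Let $S=K_{FF}-K_{FR}K_{RR}^{-1}K_{RF}$. Both $S_{11}$ and $\det S$ are ratios of principal minors of $K$, so they are nonzero. Also $S^{-1}=(K^{-1})_{FF}$, so $S_{12}\ne0$. Take $\alpha_1,\alpha_2$ to be $\delta^2$ times the values found above for $S$. With $Y=(KJ)_R$, the equations are

$$\dot\theta_R=Y,\qquad\dot Y=K_{RR}(\alpha_j\sin\theta_j)_{j\in R}+O(\delta^2),$$
$$\dot\theta_F=SJ_F+K_{FR}K_{RR}^{-1}Y,\qquad\dot J_F=(\alpha_j\sin\theta_j)_{j\in F}.$$

At $\delta=0$, the manifold $\{\theta_R=Y=0,\ |J_F|\le1\}$ is normally hyperbolic, with no exponential growth in tangential directions. By Fenichel's theorem [14], it persists as a locally invariant graph of size $O(\delta^2)$ in any fixed $C^r$ norm, with strong stable and unstable fibers.

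On this graph, put $J_F=\delta\tilde J$ and use the time $\delta t$. The vector field and the first integral $\delta^{-2}(h-\sum_{j\in R}\alpha_j)$ converge in $C^r$ to those of the system with matrix $S$. So the good orbit persists on the graph. The strong fibers lie in energy levels and supply the remaining stable and unstable directions. Hence the orbit is good for the full system.

On a finite cover, the lifted periodic orbits are joined by transverse connections. Some of these form a cycle, and the inclination lemma yields a transverse homoclinic orbit. ∎

The game will reduce to a small time-periodic perturbation of (11). Such a perturbation may make $h$ drift, so ordinary persistence of horseshoes is not enough. We control the drift by minimizing an action, in the style of Aubry–Mather theory.

**Lemma 7.** Let $h$ be a smooth Hamiltonian with a good orbit on an exact symplectic manifold. There are a compact set $\mathcal C$ and constants $\varepsilon_0,\rho,C>0$ with the following property. Let $g(z,t)$ be smooth, with period $\varpi\le1$ in $t$ and with $C^3$ norm less than $\varepsilon_0$ on $\mathcal C\times\mathbb R$. Then, for every $m$, the Hamiltonian $h+g$ has $2^m$ orbits starting at time zero, any two of which become $\rho$-separated by time $Cm$, before leaving $\mathcal C$.

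*Proof. Step 1: two branches.* Let the good orbit have energy zero. Choose symplectic flow-box coordinates $(s,e,u,v)$ near one of its points, with $h=e$, and let $\Sigma=\{s=0\}$. For each small $e$, the local unstable and stable manifolds in $\Sigma\cap\{h=e\}$ are transverse Lagrangian submanifolds. We may therefore choose the coordinates so that they are $\{v=0\}$ and $\{u=0\}$.

Fix a small $e_0>0$, and assume $T'<0$ on $[-2e_0,2e_0]$. If $T'>0$, reverse the signs in (ii) below and maximize instead of minimizing.

Let $\Pi$ be the local return map to $\Sigma$. Shilnikov's lemma [15] states that small boundary values $v_0,u_N$ determine a unique local orbit $(u_i,v_i)_{0\le i\le N}$ of $\Pi$. Moreover, for some $\lambda<1$,

$$u_i=O(\lambda^{N-i}),\qquad v_i=O(\lambda^i)$$

in $C^1$, as functions of $(v_0,u_N,e)$.

Let $G$ be the map along the homoclinic excursion. Transversality means that its incoming $u$ and outgoing $v$ are functions of its incoming $v$, its outgoing $u$, and $e$.

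Put $\Pi_0=\Pi^{2N}$ and $\Pi_1=\Pi^NG\,\Pi^N$. For large $N$, the equations that match the three pieces of $\Pi_1$ form a contraction. So each map $\Pi_a:(u,v)\mapsto(u',v')$, for $a=0,1$, has a branch of the form

$$u=U_a(v,u',e),\qquad v'=V_a(v,u',e),\qquad t'-t=2NT(e)+R_a(v,u',e).$$

Here $v,u'$ range over a fixed small closed ball $\mathbb B$. We have $U_a,V_a=O(\lambda^N)$ and $R_a=O(1)$ in $C^1$. The last bound follows by summing the return times and using the geometric estimates above.

Let $W$ be the interval $2N\,T([-e_0,e_0])$. For $t'-t\in W$, the last equation has the unique solution

$$e=T^{-1}\big((t'-t)/2N\big)+O(1/N).$$

Fix $N$ large, and let $\mathcal C$ be a compact neighborhood of all these orbit segments.

*Step 2: generating functions.* Now add $g$. On $\Sigma\times\mathbb R$ use the coordinates $(u,v,t,E)$, where $E=h+g$. For small $\varepsilon_0$, the perturbed branches are $C^1$-close to the unperturbed ones, uniformly in $t$. So they express $(u,v',E,E')$ as functions of $(v,u',t,t')$, for $v,u'\in\mathbb B$ and $t'-t\in W$. They have two properties:

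- **(i)** For fixed $t,t'$, the map $(v,u')\mapsto(u,v')$ sends $\mathbb B^2$ into its interior and is a $\frac12$-contraction for the maximum of the two norms.
- **(ii)** $E'>0$ when $t'-t$ is within distance 1 of the left end of $W$, and $E'<0$ when it is within distance 1 of the right end.

The first variation formula for the Hamiltonian action gives functions $S_a(v,u',t,t')$ with

$$dS_a=u\cdot dv+v'\cdot du'+E\,dt-E'\,dt'.$$

Each $S_a$ is the action of the orbit segment plus time-independent functions of its endpoints. It is therefore unchanged when $\varpi$ is added to both $t$ and $t'$.

*Step 3: minimization.* Fix a word $(a_0,\dots,a_{m-1})\in\{0,1\}^m$. Set $t_0=0$, $v_0=0$ and $u_m=0$, and define

$$\mathcal S=\sum_{i=0}^{m-1}S_{a_i}(v_i,u_{i+1},t_i,t_{i+1})-\sum_{i=1}^{m-1}u_i\cdot v_i.$$

Fix times with all increments in $W$. The critical point equations in the variables $(u_i,v_i)$ say that consecutive segments match in $u$ and $v$. By (i), these equations form a contraction and have a unique solution. Let $\mathcal W(t_1,\dots,t_m)$ be the critical value. Minimize $\mathcal W$ over the compact set of allowed times.

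Suppose that, at a minimizer, $t_{i+1}-t_i$ is the left endpoint of $W$. Add $\varpi$ to $t_{i+1},\dots,t_m$. By periodicity, only the term $S_{a_i}$ changes as a function of the $u$ and $v$ variables. By (ii), it decreases strictly everywhere on $\mathbb B^2$.

Interpolate linearly between the old and new functions $\mathcal S$. Property (i) holds throughout the interpolation. The derivative of the critical value is the difference of the two functions at the critical point, and this is negative. So $\mathcal W$ decreases, a contradiction. At the right endpoint, subtract $\varpi$ instead.

The minimizer is therefore interior. The equations $\partial\mathcal W/\partial t_i=0$ for $0<i<m$ say that consecutive segments also match in $E$. The segments thus form a true orbit that realizes the word.

*Step 4: separation.* While two of these orbits remain $\rho$-close, transversality of $\Sigma$ keeps their corresponding crossing times within $O(\rho)$. At the first letter where their words differ, one orbit makes the homoclinic excursion while the other remains near the periodic orbit. For small $\rho$, they are then $\rho$-separated. Each letter takes time at most $\max W$. ∎

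## 5. Proof of Theorem B

Let $\mathcal U\subset\mathcal G_n$ be open and nonempty. We find a nonempty open subset of $\mathcal U$ in which every game has a chaotic level below $E_1$.

By Lemma 4, the density of prime resonances, and Lemma 5, the set $\mathcal U$ contains a game with three properties:

- its frequency vector $\omega^0$ is a prime resonance;
- $\beta$ is admissible;
- all the $c_j$ are nonzero.

Rescale time so that $\omega_d^0=1$. Keep the frame fixed, and let $\omega$ vary near $\omega^0$. The normal form of a large order $M$ is

$$H=\mathcal N_\omega(I)+\sum_{j\le k}2\operatorname{Re}\big[(c_j(\omega)+O(I))\,z_j^{p_j}\bar z_d^{\,q_j}\big]+H_{\mathrm{other}}+O(|z|^M).\tag{12}$$

Here $\mathcal N_\omega(I)=\omega\cdot I+\frac12\langle B(\omega)I,I\rangle+\cdots$, and $O(I)$ denotes a polynomial in $I$ without constant term. Each monomial of $H_{\mathrm{other}}$ has angle $\sum_jl_j\kappa_j\cdot\varphi$ with $\sum_j|l_j|\ge2$. It therefore contains the factor $\prod_jI_j^{|l_j|p_j/2}$.

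Put $K_{ij}=\langle B(\omega^0)\kappa_i,\kappa_j\rangle$. Since $\kappa_j=q_jb_j$, the matrix $K$ is admissible. Choose the $\alpha_j$ by Lemma 6.

Let $\mu=1/(2\max_jq_j)$. For small $\varepsilon>0$, define $I^0$ by

$$I_d^0=\varepsilon^\mu,\qquad2|c_j|\,(I_j^0)^{p_j/2}(I_d^0)^{q_j/2}=\varepsilon^2|\alpha_j|\quad(j\le k).$$

Each coordinate of $I^0$ is a constant times a positive power of $\varepsilon$. Since $p_j\ge5$,

$$\varepsilon/I_j^0\to0\quad(j\le d),\qquad(I_j^0)^{p_j/2}=O(\varepsilon^{3/2})\quad(j\le k).\tag{13}$$

Because $\nabla\mathcal N_\omega(0)=\omega$, the implicit function theorem gives $\omega=\omega(\varepsilon)\to\omega^0$ with

$$\nabla\mathcal N_\omega(I^0)=\omega^0.$$

For small $\varepsilon$, the corresponding game $A_\varepsilon$ lies in $\mathcal U$.

Introduce variables $(\theta,J,\varphi_d,L)$ by

$$\theta_j=\kappa_j\cdot\varphi+\arg(c_j/\alpha_j),\qquad I=I^0+\varepsilon\sum_jJ_j\kappa_j+Le_d.$$

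Take $\theta_j$ modulo $2\pi p_j$ and $\varphi_d$ modulo $2\pi p_1\cdots p_k$. These angles parametrize a finite cover of the $\varphi$-torus. Up to a closed form,

$$I\cdot d\varphi=\varepsilon J\cdot d\theta+L\,d\varphi_d.$$

For bounded $J$ and $L/\varepsilon^2$, expansion of (12) gives

$$H=\mathcal N_\omega(I^0)+L+\varepsilon^2\big(h(\theta,J)+o(1)\big),\tag{14}$$

with $h$ as in (11). The terms are accounted for as follows.

- The linear term of $\mathcal N_\omega$ at $I^0$ is $L$, because $\kappa_j\cdot\omega^0=0$.
- Its quadratic term gives the kinetic energy in $h$.
- The displayed resonant terms give the cosines, by the choice of $I^0$ and by (13).
- By (13), $H_{\mathrm{other}}=O(\varepsilon^3)$.

Put $t=\varepsilon\varphi_d$. The error $o(1)$ in (14) tends to zero in $C^3$ with respect to $(\theta,J,L/\varepsilon^2,t)$. For the normal-form terms, this follows from (13) and their independence of $t$. The final remainder in (12), together with these derivatives, is smaller than any prescribed power of $\varepsilon$ if $M$ is large enough.

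By the implicit function theorem, the level $H=\mathcal N_\omega(I^0)$ is given in this region by

$$L=-\varepsilon^2\big(h(\theta,J)+g_\varepsilon(\theta,J,t)\big).$$

Here $g_\varepsilon\to0$ in $C^3$ for bounded $J$, and $g_\varepsilon$ has period $2\pi\varepsilon p_1\cdots p_k$ in $t$. On this level,

$$\varepsilon J\cdot d\theta+L\,d\varphi_d=\varepsilon\big(J\cdot d\theta-(h+g_\varepsilon)\,dt\big).$$

So the replicator orbits, parametrized by $t$, are the orbits of $h+g_\varepsilon$.

Fix $\varepsilon$ so small that Lemma 7 applies and $0<\mathcal N_\omega(I^0)<E_1$. The cover is finite, and $\dot\varphi_d$ is close to 1 in the region used. The separated orbits from Lemma 7 therefore give exponentially many separated replicator orbits on this compact level. The level is chaotic.

Finally, the frequencies of $A_\varepsilon$ are distinct. Nearby games thus have smoothly nearby Hamiltonians in the canonical coordinates $z$. Apply the same changes of variables to these games, and use the same energy value. The resulting perturbation $g$ has the same period and is $C^3$-close to $g_\varepsilon$, so Lemma 7 still applies. Every game in a neighborhood of $A_\varepsilon$ has a chaotic level below $E_1$.

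This proves the open and dense statement. Intersecting these sets over $E_1=1,\frac12,\frac13,\dots$ gives the residual statement. ∎
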